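\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Nearly continuous Kakutani equivalence without templates]{A Short Proof that the Morse Minimal System is Nearly Continuously Kakutani Equivalent to the Binary Odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nearly continuous Kakutani equivalence is a measure preserving orbit equivalence that is a homeomorphism between invariant $G_\delta$ sets of full measure and that conjugates the maps induced on a pair of nearly clopen sets. Dykstra and \c Sahin extended the template machinery of Roychowdhury and Rudolph to show that such an equivalence exists between the Morse minimal system and the binary odometer.

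We give a short, self-contained proof of their theorem. The templates are replaced by one explicit recursion for finite arrays with two rows, and the equivalence is the limit of the matchings that these arrays carry.
\end{abstract}

\maketitle

\section{Introduction}

Kakutani equivalence compares measure preserving transformations through their induced maps. This paper concerns the form it takes in the nearly continuous category, whose objects are ergodic measure preserving homeomorphisms of Polish probability spaces. A set is {\em nearly clopen} if it differs by a null set from an open set, and also from a closed set. Two systems $(X,\mu,T)$ and $(Y,\nu,S)$ are {\em nearly continuously even Kakutani equivalent} if there are
\begin{enumerate}
\item invariant $G_\delta$ sets $X_0\subset X$ and $Y_0\subset Y$ of full measure,
\item a measure preserving homeomorphism $\phi:X_0\to Y_0$ that carries each $T$-orbit onto an $S$-orbit, and
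\item nearly clopen sets $A\subset X_0$ and $B=\phi(A)$ of positive measure whose induced maps satisfy $\phi\circ T_A=S_B\circ\phi$.
\end{enumerate}

The category grew out of the finitary isomorphism theorem of Keane and Smorodinsky \cite{KS} and the work of Denker and Keane \cite{DK}. Orbit equivalence alone distinguishes no two nonatomic systems in it, by a theorem of del Junco and \c Sahin \cite{JS}. The relation above is due to del Junco, Rudolph, and Weiss \cite{JRW}, who showed that it is strictly finer than its measurable counterpart.

For the Morse system and the binary odometer, Roychowdhury and Rudolph \cite{RR1} obtained a finitary equivalence in which the inducing sets are only required to be measurable. They later introduced {\em templates} to prove that all adding machines are equivalent in the stronger sense above \cite{RR2}. The class was enlarged to include irrational rotations by Dykstra and Rudolph \cite{DR}, and strongly rank one maps by Rudolph and Springer \cite{RS}. Dykstra and \c Sahin \cite{DS} then proved the following.

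\begin{theorem}\label{main}
The Morse minimal system and the binary odometer are nearly continuously even Kakutani equivalent.
\end{theorem}

The proof in \cite{DS}, which is the only one we know of, uses five kinds of templates in each system, two kinds of reordering maps, and families of partial bijections that must be glued along overlaps. Our purpose is to prove Theorem \ref{main} from a single recursion, Definition \ref{blocks}. None of the results just mentioned is used.

\section{Block Machinery}

We work with finite arrays called {\em blocks}. The top row of a block stands for a piece of a Morse orbit, and the bottom row for a piece of an odometer orbit. The equivalence will match top cells with bottom cells.

\subsection{The Induction}

At stage $n$ one row of each block is a full column of a tower of height $h_n$. The other row consists of full columns of height $h_{n-1}$, and its length is $h_n-h_{n-1}$, $h_n$, or $h_n+h_{n-1}$. The rows exchange these roles at each stage. Any difference in length is produced near the ends of the block, so that a long stretch in between has a fixed form. A point that falls in this stretch has its image determined to a certain precision, whatever happens at later stages. Odd stages have this effect on Morse points, and even stages on odometer points.

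Several ideas here come from earlier work. The back and forth induction, with good sets on which all later choices agree, is that of \cite{RR2}, \cite{DR}, and \cite{DS}. From \cite{DS} we also take the device of spreading a large displacement over many small ones, the use of independent good sets, and the observation \eqref{everyother} about the Morse sequence. What is different is the place where we cut. Both rows of a block end where a block of the previous stage ends, at the price of having unequal lengths. Blocks can therefore be concatenated with no overlap and no compatibility condition.

\subsection{The Organization of the Paper}

\begin{description}
\item[Sections \ref{morse} - \ref{odometer}] We set up the towers of the two systems.
\item[Section \ref{construction}] We define the blocks and their matchings.
\item[Section \ref{good}] We find a set on which the matchings stabilize in both directions.
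\item[Sections \ref{convergence} - \ref{kakutani}] We pass to the limit and verify conditions (1)--(3).
\end{description}

All intervals are intervals of integers, and positions are numbered from $0$. Throughout,
\[
h_n=2^{n^2}\quad(n\ge0),\qquad q_n=h_n/h_{n-1}=2^{2n-1}\quad(n\ge1).
\]

\section{Morse Minimal System Preliminaries}\label{morse}

Let $\sigma$ be the substitution $0\mapsto01$, $1\mapsto10$, and let $u=u_0u_1u_2\cdots=01101001\cdots$ be the Morse sequence, so that $\sigma(u)=u$. Let $X\subset\{0,1\}^\z$ consist of the sequences all of whose finite subwords occur in $u$. Let $T$ be the left shift and $\mu$ the unique invariant probability measure on $X$.

The word $\sigma^k(0)$ is a prefix of $u$, and $\sigma^k(1)$ is obtained from it by exchanging $0$ and $1$. Also $u_{l+1}=1-u_l$ for even $l$. Hence, for $k\geq1$, $a\in\{0,1\}$, and even $l\in[0,2^k)$,
\begin{equation}\label{everyother}
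\text{the letter in position $l+a$ of $\sigma^k(a)$ is $u_l$.}
\end{equation}

The next lemma is classical.

\begin{lemma}\label{parse}
The map $(t,x')\mapsto T^t\sigma^k(x')$ is a homeomorphism from $[0,2^k)\times X$ onto $X$.
\end{lemma}

\begin{proof}
The map is continuous, and its image is $X$ by compactness and the identity $\sigma^k(u)=u$. By induction it suffices to prove injectivity for $k=1$. Let $x=T^t\sigma(x')$. Since $000$ and $111$ do not occur in $u$, the sequence $x'$ is not constant, so $x$ has two equal adjacent letters. These cannot belong to the same word $\sigma(x'_i)$. Thus $x$ determines $t$, and then $x'$.
\end{proof}

Write $x=T^t\sigma^{n^2}(x')$ as in the lemma, and put
\[
t_n(x)=t,\qquad a_n(x)=x'_0,\qquad I_n(x)=[-t_n(x),\,h_n-t_n(x)).
\]
Then $x$ reads $\sigma^{n^2}(a_n(x))$ on $I_n(x)$. The clopen sets on which $(a_n,t_n)$ takes a given value are the {\em $n$-levels}. They form two towers of height $h_n$: for $r\in I_n(x)$ we have $a_n(T^rx)=a_n(x)$ and $t_n(T^rx)=t_n(x)+r$. Levels in the same tower have equal measure. For $m\ge n$, uniqueness in Lemma \ref{parse} gives $t_n=t_m\bmod h_n$, so $I_n(x)\subset I_m(x)$.

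\section{Binary Odometer Preliminaries}\label{odometer}

Let $Y$ be the group of $2$-adic integers, with $Sy=y+1$ and Haar measure $\nu$. We regard $\z$ as a subset of $Y$. For a power of two $h$, we write $y\bmod h$ for the residue of $y$ in $[0,h)$. The map $\pi:X\to Y$ defined by $\pi(x)\bmod h_n=t_n(x)$ is continuous and measure preserving, and $\pi\circ T=S\circ\pi$.

Put $J_n(y)=[-(y\bmod h_n),\,h_n-(y\bmod h_n))$, so that $I_n(x)=J_n(\pi(x))$. These intervals are nested, and both of their endpoints converge $2$-adically to $-y$. If either endpoint is eventually constant, then $y\in\z$. Therefore
\begin{equation}\label{exhaust}
\text{if $y\notin\z$, the intervals $J_n(y)$ increase to $\z$.}
\end{equation}

\section{Blocks and Matchings}\label{construction}

An {\em array} has a top row, whose cells contain letters $0$ and $1$, and a bottom row of blank cells. The rows may have different lengths, and the cells of each row are numbered separately. Arrays are concatenated row by row.

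\subsection{Blocks}

\begin{definition}\label{blocks}
Each {\em $n$-block} is an array with a {\em sign} $\e\in\{-1,0,1\}$ and, if $n$ is odd, a {\em type} $a\in\{0,1\}$. A $1$-block has top row $\sigma(a)$ and a bottom row of $2+\e$ cells. For $n\ge2$, an $n$-block is a concatenation of $q_n+\e$ many $(n-1)$-blocks whose signs are, in order,
\[
a,\ 0,\ \ldots,\ 0,\ -a,\ \underbrace{-\e,\ \ldots,\ -\e}_{q_{n-1}}.
\]
For even $n$ we take $a=0$ in this list. For odd $n$ we require the top row to be $\sigma^{n^2}(a)$.
\end{definition}

The decomposition is part of the data of a block, and its terms are the {\em constituents}. Iterating it divides an $m$-block into {\em $n$-subblocks} for each $n\le m$. A block of sign $0$ is {\em balanced}. The {\em leading} row of an $n$-block is its top row if $n$ is odd and its bottom row if $n$ is even. The other row is {\em trailing}.

For example, the constituents of a $2$-block have bottom rows of lengths
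\[
2,2,2,2,2,3,3\qquad\text{or}\qquad 2,2,2,2,2,2,2,2\qquad\text{or}\qquad 2,2,2,2,2,2,2,1,1
\]
according as $\e=-1$, $0$, or $1$. Its bottom row has $16$ cells and its top row has $16+2\e$.

\begin{lemma}\label{lengths}
In an $n$-block of sign $\e$, the leading row has length $h_n$ and the trailing row has length $h_n+\e h_{n-1}$. For odd $n$ there is exactly one $n$-block of each sign and type.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\geq 2$, consider any concatenation of $(n-1)$-blocks with the listed signs, which sum to $-\e q_{n-1}$. Its trailing row is made of their leading rows, so by induction it has length $(q_n+\e)h_{n-1}=h_n+\e h_{n-1}$. Its leading row has length
\[
(q_n+\e)h_{n-1}-\e q_{n-1}h_{n-2}=h_n.
\]
If $n$ is odd, such a concatenation thus consists of $h_n/h_{n-2}$ many $(n-2)$-blocks, whose signs are prescribed and whose types are free. The top row is $\sigma^{n^2}(a)$ exactly when these types spell $\sigma^{n^2-(n-2)^2}(a)$.
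\end{proof}

We will use two consequences of the construction.
\begin{enumerate}
\item[(B1)] A top cell (for odd $n$) or bottom cell (for even $n$) numbered $i$ in a block has number $i\bmod h_n$ in its $n$-subblock. In particular, for odd $n\ge3$, the bottom row of an $n$-subblock starts at a multiple of $h_{n-1}$.
\item[(B2)] In an $n$-block with $n\geq2$, constituents $1,\ldots,q_n/2-1$ are balanced. If $n$ is even, so is constituent $0$.
\end{enumerate}
The first holds because the leading rows of the $n$-subblocks all have length $h_n$. The second holds because $q_n=4q_{n-1}\ge8$, so that $q_n+\e-(q_{n-1}+1)\ge q_n/2$.

\subsection{Matchings}

We give every block a partial matching of its top cells with its bottom cells. In a $1$-block, match the two cells numbered $0$. For $n\geq2$, an $n$-block inherits the matchings of its constituents. In either case, if the block is balanced, its rows have equal length, and we then pair off the remaining cells from left to right. No pair is ever changed, so:
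\begin{enumerate}
\item[(M1)] The matching of a balanced block is a bijection between its rows, and it is retained in every block having it as a subblock.
\item[(M2)] Every matching is increasing on the even-numbered top cells, since it joins the first top cell of each $1$-subblock to the first bottom cell of that subblock.
\end{enumerate}

\begin{definition}
For odd $m$, let $W_m(a)$ be the balanced $m$-block of type $a$. For $x\in X$, let $\phi_m(x)$ be the number of the bottom cell of $W_m(a_m(x))$ that is matched with the top cell $t_m(x)$.
\end{definition}

Thus $\phi_m$ is constant on $m$-levels, and $r\mapsto\phi_m(T^rx)$ is a bijection from $I_m(x)$ onto $[0,h_m)$.

Let $n\le m$ be odd, and consider the $n$-subblock of $W_m(a_m(x))$ that contains the top cell $t_m(x)$. By (B1) this cell has number $t_n(x)$ in the subblock. So the top row of the subblock is the word that $x$ reads on $I_n(x)$, and its type is $a_n(x)$. {\em If the subblock is balanced}, it is a copy of $W_n(a_n(x))$, and (M1) gives
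\begin{equation}\label{nest}
\phi_m(T^rx)=j+\phi_n(T^rx)\qquad\text{for all } r\in I_n(x),
\end{equation}
where $j$ is the position at which its bottom row starts.

\section{The Good Set}\label{good}

From now on $n\ge3$ and $m$ are odd. Let $G_n$ be the set of $y\in Y$ such that
\begin{enumerate}
\item[(G1)] $y\bmod 2h_n<h_n$,
\item[(G2)] $h_{n+2}/4\le y\bmod h_{n+2}<h_{n+2}/2$, and
\item[(G3)] $y\bmod h_{n+3}<h_{n+3}/2$.
\end{enumerate}
The {\em good set} $G$ consists of the points of $Y\setminus\z$ that lie in infinitely many $G_n$.

\begin{proposition}
The set $G$ is an invariant $G_\delta$ set of full measure.
\end{proposition}

\begin{proof}
The conditions prescribe four binary digits of $y$, all in places belonging to $[n^2,(n+3)^2)$. Hence $G_n$ is clopen of measure $1/16$, and the $G_n$ with $n\equiv3\pmod4$ are independent. So $G$ is a $G_\delta$ set, and it has full measure by the second Borel--Cantelli lemma. It is invariant because, for $y\notin\z$, the points $y$ and $y+1$ differ in only finitely many digits.
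\end{proof}

\begin{lemma}\label{middle}
Let $V$ be an $(n+2)$-block of type $a$ and any sign, and let $l$ be an integer with $h_{n+1}\le lh_n<h_{n+2}/2$. Then the top cells $[(l+a)h_n,(l+a+1)h_n)$ and the bottom cells $[lh_n,(l+1)h_n)$ of $V$ form a balanced $n$-subblock. If $l$ is even, this subblock has type $u_l$.
\end{lemma}

\begin{proof}
Constituent $0$ of $V$ has $h_{n+1}+ah_n$ top cells and $h_{n+1}$ bottom cells. By (B2) it is followed by balanced $(n+1)$-blocks whose bottom rows fill $[h_{n+1},h_{n+2}/2)$. Since $n+1$ is even, each of these is a concatenation of balanced $n$-blocks. This proves the first claim. The type of the subblock is the letter in position $l+a$ of $\sigma^{(n+2)^2-n^2}(a)$, so the second claim is \eqref{everyother}.
\end{proof}

\begin{proposition}\label{key}
Let $m\ge n+4$ and $x\in X$.
\begin{enumerate}
\item[(a)] If $\pi(x)\in G_n$, then \eqref{nest} holds with $j$ a multiple of $h_{n-1}$.
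\item[(b)] If $\phi_m(x)\in G_n$, then the $n$-level of $x$ is determined by $\phi_m(x)\bmod h_{n+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both arguments take place in $W_m(a_m(x))$.

(a) By (B1), the top cell $t_m(x)$ has number $\pi(x)\bmod h_{n+2}$ in its $(n+2)$-subblock. By (G2) this number lies in $[h_{n+1}+h_n,\,h_{n+2}/2)$. Lemma \ref{middle} then shows that the $n$-subblock containing the cell is balanced. So \eqref{nest} holds, and $h_{n-1}$ divides $j$ by (B1).

(b) Put $i=\phi_m(x)$ and $l=\lfloor (i\bmod h_{n+2})/h_n\rfloor$. By (B1) and (G3), the bottom cell $i$ has number $i\bmod h_{n+3}<h_{n+3}/2$ in its $(n+3)$-subblock. By (B2), the first half of that bottom row is filled by balanced $(n+2)$-blocks. The cell therefore has number $i\bmod h_{n+2}$ in its $(n+2)$-subblock.

By (G2), Lemma \ref{middle} applies to $l$, and by (G1), $l$ is even. Hence the cell has number $i\bmod h_n$ in a balanced $n$-subblock of type $u_l$. By (M1), this subblock also contains its partner, the top cell $t_m(x)$. It follows that $a_n(x)=u_l$, and that $t_n(x)$ is the top cell matched with the bottom cell $i\bmod h_n$ in $W_n(u_l)$. Both depend only on $i\bmod h_{n+2}$.
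\end{proof}

\section{Convergence of the Matchings}\label{convergence}

Let $X_1=\pi^{-1}(G)$, an invariant $G_\delta$ set of full measure. We now view the integers $\phi_m(x)$ as points of $Y$.

\begin{theorem}
On $X_1$, the maps $\phi_m$ converge pointwise to a continuous, measure preserving map $\phi:X_1\to Y$.
\end{theorem}

\begin{proof}
By Proposition \ref{key}(a), on the open set $\pi^{-1}(G_n)$ we have $\phi_m\equiv\phi_n\pmod{h_{n-1}}$ for all $m\ge n+4$. Every point of $X_1$ lies in infinitely many of these sets. So the limit $\phi$ exists, and $\phi\equiv\phi_n\pmod{h_{n-1}}$ on $X_1\cap\pi^{-1}(G_n)$. As each $\phi_n$ is locally constant, $\phi$ is continuous.

On each of the two towers of $m$-levels, $\phi_m$ is uniformly distributed over $[0,h_m)$. Thus for any cylinder $C\subset Y$ we have $\mu(\phi_m^{-1}C)=\nu(C)$ for large $m$. Since $C$ is clopen, $1_C\circ\phi_m\to1_C\circ\phi$ on $X_1$, and dominated convergence gives $\mu(\phi^{-1}C)=\nu(C)$.
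\end{proof}

Letting $m\to\infty$ in Proposition \ref{key}(a), we find that for each $x\in X_1\cap\pi^{-1}(G_n)$ there is a point $z\in h_{n-1}Y$ such that
\begin{equation}\label{limit}
\phi(T^rx)=z+\phi_n(T^rx)\qquad\text{for all } r\in I_n(x).
\end{equation}
Define
\[
X_0=X_1\cap\phi^{-1}(G),\qquad Y_0=\phi(X_0).
\]

\begin{theorem}\label{homeo}
The map $\phi:X_0\to Y_0$ is a homeomorphism.
\end{theorem}

\begin{proof}
Let $x\in X_0$, and let $n$ be one of the infinitely many indices with $\phi(x)\in G_n$. Suppose that $x'\in X_0$ and $\phi(x')\equiv\phi(x)\pmod{h_{n+3}}$. For large $m$, both $\phi_m(x)$ and $\phi_m(x')$ are congruent to $\phi(x)$ modulo $h_{n+3}$, and so lie in $G_n$. By Proposition \ref{key}(b), $x$ and $x'$ are in the same $n$-level, so they agree on $I_n(x)$. These intervals increase to $\z$ by \eqref{exhaust}. Therefore $\phi$ is injective on $X_0$ and its inverse is continuous.
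\end{proof}

\section{Kakutani Equivalence}\label{kakutani}

\begin{theorem}\label{orbits}
The map $\phi$ carries the $T$-orbit of each $x\in X_0$ onto the $S$-orbit of $\phi(x)$. Both $X_0$ and $Y_0$ are invariant $G_\delta$ sets of full measure.
\end{theorem}

\begin{proof}
Let $x\in X_0$ and $\pi(x)\in G_n$. By \eqref{limit}, $\phi$ maps $\{T^rx:r\in I_n(x)\}$ onto $z+[0,h_n)$. This segment of the orbit of $\phi(x)$ contains $\phi(x)$. Since $z$ and $h_n$ are both divisible by $h_{n-1}$, it contains all of $\phi(x)+J_{n-1}(\phi(x))$. Neither $\pi(x)$ nor $\phi(x)$ is an integer, so the first claim follows from \eqref{exhaust} by taking $n$ arbitrarily large. As $X_1$ and $G$ are invariant, so are $X_0$ and $Y_0$.

The set $X_0$ is a $G_\delta$ set of full measure because $\phi$ is continuous and measure preserving on $X_1$. A subspace of a Polish space is Polish if and only if it is a $G_\delta$ set \cite[Theorem 3.11]{K}. So $Y_0$ is a $G_\delta$ set by Theorem \ref{homeo}. Finally, $\nu(Y_0)=\mu(\phi^{-1}Y_0)=1$.
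\end{proof}

The next statement completes the proof of Theorem \ref{main}.

\begin{theorem}
The sets $A=\{x\in X_0:t_1(x)=0\}$ and $B=\phi(A)$ are nearly clopen of measure $1/2$, and $\phi\circ T_A=S_B\circ\phi$.
\end{theorem}

\begin{proof}
The set $A$ has measure $1/2$ and is relatively clopen in $X_0$. Hence $B$ has measure $1/2$ and is relatively clopen in $Y_0$. Since $X_0$ and $Y_0$ have full measure, both sets are nearly clopen.

Fix $x\in A$, and note that $T^rx\in A$ exactly when $r$ is even. By Theorems \ref{homeo} and \ref{orbits}, we can write $\phi(T^rx)=S^{c(r)}\phi(x)$, where $c$ is a bijection of $\z$ with $c(0)=0$. The visits of $\phi(x)$ to $B$ occur exactly at the times in $c(2\z)$. Whenever $\pi(x)\in G_n$, equation \eqref{limit} gives
\[
c(r)=\phi_n(T^rx)-\phi_n(x)\qquad\text{for } r\in I_n(x).
\]
Since $t_n(x)$ is even, (M2) shows that $c$ is increasing on the even integers of $I_n(x)$, and hence on $2\z$. So $c(2)$ is the first return time of $\phi(x)$ to $B$, and $S_B\phi(x)=\phi(T^2x)=\phi(T_Ax)$.
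\end{proof}

\begin{remark}
In \cite{RS} an orbit equivalence is also required to have continuous cocycles, and ours does. Define $c_x(r)$ for $x\in X_0$ by $\phi(T^rx)=S^{c_x(r)}\phi(x)$. By \eqref{limit}, $c_x(r)$ is locally constant in $x$. For each $k$, the relatively open sets $\{x:c_x(r)=k\}$, $r\in\z$, partition $X_0$, so $c_x^{-1}(k)$ is locally constant in $x$ as well.
\end{remark}

\end{document}
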